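# Sharp regret bounds for learning to bid in repeated Vickrey auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weed, Perchet and Rigollet studied a bidder who learns a good's value only by winning it. We improve their stochastic and adversarial guarantees, using strategies that observe nothing about lost auctions. Under their one-sided margin condition we determine the minimax regret up to constants, for every horizon, margin exponent and winning probability. This closes the gap between $\log T$ and $\log^2T$. We also find the exact price of not knowing the exponent. Against adaptive adversaries we remove a $\sqrt{T\log T}$ term, answering one of their open questions, and prove that the remaining tuning cannot be avoided.

## 1. Previous work and new results

In round $t=1,\dots,T$, where $T\ge2$, the bidder submits $b_t\in[0,1]$. The good has value $v_t\in[0,1]$. The highest competing bid, or *price*, is $m_t\in[0,1]$. With $W_t=\mathbf 1\{b_t\ge m_t\}$, the bidder gains $(v_t-m_t)W_t$.

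Our strategies see $(m_t,v_t)$ only when they win. Our lower bounds hold even if every price is revealed after its round, as in [1]. Theorem numbers for [1] refer to the arXiv version.

### 1.1 Stochastic model

Here $m_t\sim\mu$ is independent of the past and of $b_t$, and $\mathbb E[v_t\mid\text{past},b_t,m_t]=v$. The pseudo-regret is $\bar R_T=\mathbb E[U+O]$, where
$$U=\sum_t(v-m_t)_+(1-W_t),\qquad O=\sum_t(m_t-v)_+W_t .$$
We call $O$ the *overpayment*. Let $\mathcal P(\alpha,C,p)$ be the class of instances with
$$\mu(v,v+x]\le Cx^\alpha\quad\text{for all }x>0,\qquad \mu[0,v]\ge p .$$
The first condition is the margin condition of [1], and $p=0$ imposes nothing further. We take $\alpha>0$, $C\ge4^\alpha$ and $0\le p\le1/2$. The classes are nested, so these normalizations do not restrict the upper bounds.

The symbols $\lesssim$ and $\asymp$ hide constants depending only on $(\alpha,C)$. Constants written $c_p$ may also depend on $p$.

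**Best previous results.**

* Weed, Perchet and Rigollet [1, Theorem 2] state the bounds $T^{(1-\alpha)/2}(\log T)^{(1+\alpha)/2}$, $\log^2T$ and $\log T$ for $\alpha<1$, $\alpha=1$ and $\alpha>1$. Their lower bounds are $T^{(1-\alpha)/2}$ for $\alpha<1$ and $\log T$ for $\alpha\ge1$.
* Achddou, Cappé and Garivier [2] found a gap in the proof of the upper bounds and repaired it for $p>0$. For $\alpha=1$ they obtain $O(p^{-1}\log^2T)$, with variance-dependent constants. Their lower bound, for optimistic strategies, has order $p^{-1}\log T$.
* Goldenshluger and Zeevi [3] treated the Gaussian version of the problem under a stronger, *two-sided* margin condition, with fixed $p>0$. One of their policies has bounded regret for $\alpha>1$. Another has the optimal orders $\log T$ for $\alpha=1$ and $T^{(1-\alpha)/2}$ for $\alpha<1$. They note that they could not combine the two.

The one-sided condition allows a large atom at $v-T^{-1/2}$. Bidding the sample mean, as the second policy of [3] does on almost all rounds, then loses order $\sqrt T$. A different strategy is needed.

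**Theorem 1 (minimax rate).** Put $T_p=p^{-(2+\alpha)/\alpha}$, with $T_0=\infty$. Uniformly in $T$ and $p$,
$$
\inf_{\text{strategies}}\ \sup_{\mathcal P(\alpha,C,p)}\bar R_T\ \asymp\
\begin{cases}
T^{1/(2+\alpha)}, & T\le T_p,\\
p^{-(1+\alpha)/2}\,T^{(1-\alpha)/2}, & T>T_p,\ \alpha<1,\\
p^{-1}\log(ep^3T), & T>T_p,\ \alpha=1,\\
p^{-1/\alpha}, & T>T_p,\ \alpha>1.
\end{cases}
$$

Thus both logarithmic gaps close in favour of the lower bounds when $p>0$ is fixed. Under the margin condition alone the rate is $T^{1/(2+\alpha)}$, and [1, Theorem 2] is false as stated (see Section 4).

**Theorem 2 (adaptation).** One strategy, which knows none of $T,\alpha,C,p$, satisfies (a) and (b).

(a) On $\mathcal P(\alpha,C,p)$ with $p>0$,
$$
\bar R_T\lesssim
\begin{cases}
c_p\,T^{(1-\alpha)/2}(\log T)^{(1+\alpha)/2}, & \alpha<1,\\
p^{-1}\log(e/p)\log T+c_p, & \alpha=1,\\
c_p, & \alpha>1.
\end{cases}
$$

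(b) Suppose instead that the prices depend arbitrarily on the past. Then $\bar R_T=O(\sqrt{T\log T})$. If no price lies in $(v,v+\Gamma)$, where $0<\Gamma\le1$, then also $\bar R_T=O(\Gamma^{-1}\log T)$.

(c) Conversely, fix $\alpha<1$ and $\varepsilon>0$. Suppose a strategy has $\bar R_T\le T^{(1-\alpha)/2-\varepsilon}$ whenever $\mu[0,v]\ge p$ and $\mu(v,v+\frac14)=0$. Then, for large $T$,
$$\sup_{\mathcal P(\alpha,C,p)}\bar R_T\gtrsim T^{(1-\alpha)/2}(\varepsilon\log T)^{(1+\alpha)/2}.$$

Part (a) attains $\log T$ and bounded regret with the same strategy. Part (b) retains the guarantees of [1, Theorem 1].

The instances in the hypothesis of (c) satisfy the margin condition with every exponent. So for $\alpha<1$, the factor $(\log T)^{(1+\alpha)/2}$ is exactly the price of not knowing $\alpha$.

### 1.2 Adversarial model

An adaptive adversary chooses $(m_t,v_t)$, possibly at random, knowing the past but not $b_t$. Define
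$$R_T(b)=\sum_{t\le T}(v_t-m_t)(\mathbf 1\{b\ge m_t\}-W_t),\qquad R_T=\max_bR_T(b),\qquad L_T=\sum_{t\le T}(m_t-v_t)_+ .$$
Always $L_T\le T$. The prices cut $[0,1]$ into cells. Let $\Delta^\circ$ be the Lebesgue measure of the set of bids maximizing $R_T(b)$. It is at least the width of the widest optimal cell.

**Best previous results.** With all prices observed, [1, Theorem 4] gives pseudo-regret $4\sqrt{T\log(1/\Delta)}$ when tuned to the width $\Delta$ of the widest optimal cell. Feng, Podimata and Syrgkanis [4] recover this bound in a more general framework. For the regret against adaptive adversaries, [1, Theorem 6] gives, with probability $1-\delta$,
$$R_T\le2\sqrt{8T\log(1/\Delta_{\min})}+3\sqrt{2T\log T}\,\log(1/\delta).$$
Here $\Delta_{\min}$ is the width of the *narrowest* cell. Open question 4 of [1] asks whether the $\sqrt{\log T}$ is necessary.

**Theorem 3.** For every $\eta>0$ there is a strategy such that, against any adaptive adversary and for any $\delta\in(0,1)$, with probability at least $1-\delta$,
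$$R_T\le2\eta L_T+\frac{2\log(1/\Delta^\circ)+\log(1/\delta)}{\eta}.$$
Suppose $L_T\le L$ and $\Delta^\circ\ge\Delta$ almost surely, for known $L>0$ and $\Delta\in(0,1)$. Then suitable choices of $\eta$ give, respectively,
$$\mathbb ER_T\le4\sqrt{L\log(1/\Delta)},\qquad \mathbb P\Big(R_T>4\sqrt{L\log(1/(\Delta\delta))}\Big)\le\delta .$$

Taking $L=T$ removes the $\sqrt{\log T}$ and matches the order of the lower bound in [1]. The theorem also replaces the narrowest cell by the optimal set, replaces $T$ by a bound on the total possible loss, and needs no losing prices.

**Theorem 4 (tuning is necessary).** Let $T\ge5$ and $B>0$. Suppose a strategy has $\mathbb ER_T\le B$ against every adaptive adversary for which $\Delta^\circ\ge1/4$ almost surely. Then for every integer $d\ge1$, some adaptive adversary with $\Delta^\circ\ge2^{-d-1}$ almost surely forces
$$\mathbb ER_T\ge c\min\{T,\,Td/B\},$$
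where $c>0$ is an absolute constant.

In particular, no strategy achieves $O(\sqrt{T\log(e/\Delta^\circ)})$ for all $\Delta^\circ$ at once. For $B\ge5\sqrt T$, the strategy of Theorem 3 with $\eta=B/(4T)$ satisfies the hypothesis and has expected regret $O(B+Td/B)$. So Theorem 4 is tight for such $B$ when $d\ge B^2/T$. Marinov and Zimmert [5] proved a trade-off of this form for general contextual bandits. Here it occurs for fixed bids alone.

## 2. The ratchet strategy

The strategy randomizes its bid at the scale of the estimation error, in the spirit of Thompson sampling. When it has won often in some range of prices, it commits to covering that range.

Bid $1$ in round 1. For $k\ge0$ put $n_k=2^k$ and $h_k=n_k^{-1/2}$. *Epoch $k$* begins after the $n_k$-th win and ends with the $2n_k$-th win, or at time $T$. Only epochs $k\le K=\lfloor\log_2T\rfloor$ occur. Let $q_j=e^{-j^2/8}$ for integers $j\ge0$.

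At the start of epoch $k$, compute the mean $\hat v_k$ of the $n_k$ observed values and choose a *quota* $A_k\ge1$. Define the *rungs*
$$I_j=(\hat v_k+(j-1)h_k,\ \hat v_k+jh_k],\qquad j\ge1 .$$
Rung $j$ is *full* once at least $A_k/q_j$ auctions with price in $I_j$ have been won during this epoch. In each round:

1. Let $J$ be the highest full rung, or $0$ if there is none.
2. Draw an independent integer $Y_t\ge0$ with $\mathbb P(Y_t\ge j)=q_j$.
3. Set the *level* $\ell_t=\max(J,Y_t)$ and bid $\min\{1,\hat v_k+\ell_th_k\}$.

The strategies for Theorems 1 and 2 differ only in their quotas.

Let $U_k,O_k$ be the contributions of epoch $k$ to $U,O$, and let $Z_k=\lceil|\hat v_k-v|/h_k\rceil$. Set all three to zero if the epoch never starts. By Hoeffding's lemma,
$$\exp\Big(\sum_{s\le t}W_s\big(\zeta(v_s-v)-\zeta^2/8\big)\Big)$$
is a supermartingale for every real $\zeta$. Stopping at the $n_k$-th win gives $\mathbb P(Z_k>z)\le2e^{-2z^2}$ for integers $z\ge0$. Hence
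$$\sup_k\mathbb E\,e^{3Z_k^2/2}=O(1).\tag{1}$$

Fix an epoch and drop the index from $n,h,A,Z,\hat v$. Write $\mathbb E_k$ for expectation given the history at its start. Put
$$\tau=\tau_k=\min\{T,n/p\},\qquad \lambda=\min\{n,\tau h^\alpha\}/A .$$

**Lemma 1.**

(i) $\mathbb E_kU_k\le2Ah\,Z^2e^{Z^2/4}$. This also holds for prices that depend arbitrarily on the past.

(ii) From any stopping time on, the conditional expected number of rounds of the epoch with $b_t\ge v$ is at most $\tau$.

(iii) For $j>Z$, the number $S_j$ of rounds of the epoch at level $j$ satisfies
$$\mathbb E_kS_j\le\tau q_j\big(e^{Z^2/8}+C(2j)^\alpha\lambda\big).$$

*Proof.* (i) Every bid is at least $\hat v$. So a lost auction with $m_t<v$ costs at most $Zh$, and its price lies in a rung $j\le Z$.

Until rung $j$ is full, a price in $I_j$ is won with conditional probability at least $q_j$. There are at most $\lceil A/q_j\rceil\le2A/q_j$ such wins. The expected number of prices in $I_j$ until it is full is therefore at most $2A/q_j^2\le2Ae^{Z^2/4}$. Afterwards every price in $I_j$ is won. Sum over $j\le Z$.

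(ii) Each such round is won with conditional probability at least $p$. The epoch has at most $n$ wins and at most $T$ rounds.

(iii) Level $j$ requires $Y_t=j$ or $J=j$. Rounds with $Y_t\ge Z$ have $b_t\ge v$, and $Y_t$ is independent of the past. By (ii), the expected number of rounds with $Y_t=j$ is at most $\tau q_j/q_Z$.

Next, $I_j\subset(v,v+2jh]$. By (ii), the expected number of wins in $I_j$ is at most
$$\min\{n,\tau C(2jh)^\alpha\}\le C(2j)^\alpha\lambda A.$$
By Markov's inequality, rung $j$ becomes full with probability at most $q_jC(2j)^\alpha\lambda$. From then on all bids of the epoch are at least $v$. By (ii), at most $\tau$ further rounds follow in expectation. ∎

**Lemma 2.** Let $s,\Lambda\ge1$ be deterministic. Let $\mathcal E$ be an event, determined at the start of the epoch, on which $\lambda\le\Lambda$. Then
$$\mathbb E[O_k\mathbf 1_{\mathcal E}]\lesssim\min\{s/h,\ \tau(sh)^{1+\alpha}\}+\Lambda\,\tau h^{1+\alpha}e^{-s^2/16}.$$

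*Proof.* A bid in $[v,v+x]$ has expected overpayment at most $Cx^{1+\alpha}$.

Rounds with level at most $\max(s,Z)$ bid at most $v+(s+2Z)h$. Their total overpayment is at most $n(s+2Z)h$. By Lemma 1(ii), its conditional expectation is also at most $\tau C((s+2Z)h)^{1+\alpha}$.

A round at level $j>\max(s,Z)$ bids at most $v+2jh$. By Lemma 1(iii), these rounds contribute at most a constant times
$$(e^{Z^2/8}+\Lambda)\,\tau h^{1+\alpha}\sum_{j>s}j^{1+2\alpha}q_j .$$
The sum is $\lesssim e^{-s^2/16}$. Take expectations using (1). ∎

## 3. Stochastic upper bounds

### Upper bound in Theorem 1

Choose $A_k=\max\{1,\min\{n_k,\tau_kh_k^\alpha\}\}$, so that $\lambda\le1$. Lemma 1(i) and (1) give
$$\mathbb EU_k\lesssim h_k+\min\{h_k^{-1},\tau_kh_k^{1+\alpha}\}.$$

Let $h_*=\max\{T^{-1/(2+\alpha)},p^{1/\alpha}\}$. If $h_k\ge h_*$, then
$$\tau_kh_k^{2+\alpha}=\min\{Th_k^{2+\alpha},h_k^\alpha/p\}\le(h_k/h_*)^{2+\alpha}.$$
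Lemma 2 with $s^2=1+16(2+\alpha)\log(h_k/h_*)$ then yields
$$\mathbb E[U_k+O_k]\lesssim h_k^{-1}\sqrt{1+\log(h_k/h_*)}.$$
The $h_k$ are geometric, so these terms sum to $\lesssim1/h_*$.

For $h_k<h_*$, use Lemma 2 with $s=1$. Round 1 costs at most $1$, and $\sum_kh_k=O(1)$. Thus
$$\bar R_T\lesssim\frac1{h_*}+\sum_{k:\,h_k<h_*}\min\{Th_k^{1+\alpha},\ h_k^{\alpha-1}/p\}.\tag{2}$$

If $T\le T_p$, then $h_*=T^{-1/(2+\alpha)}$ and the sum is $\lesssim Th_*^{1+\alpha}=1/h_*$, as required.

If $T>T_p$, then $h_*=p^{1/\alpha}$. The two terms of the minimum are equal at $h_\circ=(pT)^{-1/2}<h_*$. So (2) is at most a constant times
$$p^{-1/\alpha}+\frac1p\sum_{h_\circ\le h_k<h_*}h_k^{\alpha-1}+\frac{h_\circ^{\alpha-1}}p .$$
This is $\lesssim h_\circ^{\alpha-1}/p$ for $\alpha<1$, is $\lesssim p^{-1}\log(eh_*/h_\circ)$ for $\alpha=1$, and is $\lesssim h_*^{\alpha-1}/p$ for $\alpha>1$. These are the three stated rates. ∎

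### Proof of Theorem 2(a)

Put $s_k=6\sqrt{k+1}$ and $x_k=2s_kh_k$. At the start of epoch $k$, compute a conservative estimate of the past overpayment:
$$\widehat O_k=\sum_{\text{first }n_k\text{ wins}}(m_t-\hat v_k-x_k)_+ .$$
If $\widehat O_k\le k$, set $A_k=1$ and call the epoch *bold*. Otherwise set $A_k=\sqrt{n_k}$ and call it *cautious*. Epoch 0 is bold. Since $A_kh_k\le1$, Lemma 1(i) and (1) give
$$\mathbb EU=O(\log T).\tag{3}$$

*Large overpayments.* Let $D_k$ be the overpayment during epoch $k$ at prices above $v+x_k$, plus $n_k\mathbf 1\{Z_k>s_k\}$. If $Z_k\le s_k$, winning at such a price requires a level above $s_k$. Lemma 1(iii), with $\lambda\le n_k$ and $\tau_k\le n_k/p$, and (1) give
$$\mathbb ED_k\le c_p\,n_k^2e^{-s_k^2/9}.$$
Since $D_k\le2n_k$, it follows that $\mathbb ED_k^2\le c_p8^ke^{-4k}\le c_p4^{-k}$.

*Small overpayments.* Let $X_k$ be the overpayment at prices in $(v,v+4x_k]$ among the first $2n_k$ wins.

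Given the past, the bid, and the fact that the auction is won, the price has law $\mu$ conditioned on $[0,b_t]$. It contributes to $X_k$ only if $b_t>v$, in which case $\mu[0,b_t]\ge p$. So each win contributes a term with conditional mean at most $C(4x_k)^{1+\alpha}/p$ and conditional second moment at most $C(4x_k)^{2+\alpha}/p$.

Let $M_k$ be the sum of these terms after centering. They are martingale differences, so
$$X_k\le\sigma_k+|M_k|,\qquad \mathbb EM_k^2\le c_p(k+1)^{1+\alpha/2}2^{-k\alpha/2},$$
where
$$\sigma_k=2n_kC(4x_k)^{1+\alpha}/p\asymp p^{-1}(k+1)^{(1+\alpha)/2}2^{k(1-\alpha)/2}.$$

Set $\Xi=\sum_{k\le K}(D_k+|M_k|)$. Minkowski's inequality gives $\|\Xi\|_2\le c_p$, uniformly in $T$. Also $O_k\le X_k+D_k$, so
$$O\le1+\sum_{k\le K}\sigma_k+\Xi.\tag{4}$$

*Case $\alpha<1$.* The claim follows from (3) and (4).

*Case $\alpha>1$.* By (4), $\|O\|_2\le c_p$. If $Z_k\le s_k$, then $\hat v_k+x_k\ge v$, so $\widehat O_k\le O$. Therefore
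$$\mathbb P(\text{epoch }k\text{ is cautious})\le\mathbb P(O>k)+\mathbb P(Z_k>s_k)\le c_p(k+1)^{-2}.$$
By (1), $\|Z_k^2e^{Z_k^2/4}\|_4=O(1)$. Lemma 1(i) and Hölder's inequality give $\mathbb EU_k\lesssim h_k+c_p(k+1)^{-3/2}$, which is summable.

*Case $\alpha=1$.* In a cautious epoch, $\lambda\le\tau_kh_k^2\le1/p$. Lemma 2 with $\Lambda=1/p$ and $s^2=16\log(e/p)$ gives
$$\mathbb E[O_k\mathbf 1\{\text{epoch }k\text{ is cautious}\}]\lesssim p^{-1}\log(e/p).\tag{5}$$

Let $\kappa$ be the last bold epoch. Split the overpayment up to the end of epoch $\kappa$ into three parts.

* Prices in $(v,v+4x_\kappa]$ contribute $X_\kappa$.
* Higher prices paid during epoch $\kappa$ are counted in the first term of $D_\kappa$.
* Higher prices paid before epoch $\kappa$ contribute at most $n_\kappa$. If $Z_\kappa>s_\kappa$, this is the second term of $D_\kappa$. Otherwise $\hat v_\kappa+x_\kappa\le v+2x_\kappa$, so each such price $m$ satisfies $m-v\le2(m-\hat v_\kappa-x_\kappa)$. They then contribute at most $2\widehat O_\kappa\le2\kappa$.

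The total is at most $2K+\max_{k\le K}\sigma_k+\Xi$, whose expectation is $\lesssim p^{-1}\log T+c_p$. Every later epoch is cautious. Adding (3) and the sum of (5) over $k\le K$ completes the proof. ∎

### Proof of Theorem 2(b)

Bounds (1) and (3) remain valid. A full rung $j$ has $1/q_j\le T$, so $J\le\sqrt{8\log T}$ always. With probability $1-O(1/T)$, all $Y_t$ and $Z_k$ are at most $5\sqrt{\log T}$. The complementary event contributes $O(1)$ to $\mathbb EO$.

On the good event, each win of epoch $k$ overpays by at most $y_k=10h_k\sqrt{\log T}$, and $\sum_{k\le K}n_ky_k=O(\sqrt{T\log T})$. Under the gap condition, only epochs with $y_k\ge\Gamma$ contribute. Since $n_ky_k=100(\log T)/y_k$, their sum is $O(\Gamma^{-1}\log T)$. ∎

## 4. Stochastic lower bounds

All values in this section are Bernoulli and independent of the prices.

### A pair of instances

For $0<h\le1/8$, let $g=h^\alpha/2$ and
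$$\mu=p\,\delta_0+g\,\delta_{1/2+h}+(1-p-g)\,\delta_1 .$$
Instance 0 has $v=1/2$ and instance 1 has $v=1/2+2h$. Both belong to $\mathcal P(\alpha,C,p)$, because $C\ge4^\alpha$. Instance 1 has no price in $(v,v+1/4)$.

Fix a strategy. Let $\mathbb P_i$ be the law of its history in instance $i$, let $\rho_i$ be its pseudo-regret, and put $a_i=T^{-1}\sum_t\mathbb P_i(b_t<1/2+h)$. Then
$$\rho_0\ge Thg(1-a_0),\qquad \rho_1\ge Thg\,a_1.\tag{6}$$

Let $N$ be the number of wins. We have $\mathrm{kl}(\frac12,\frac12+2h)=-\frac12\log(1-16h^2)\le11h^2$. In instance 0, each win at price 1 costs $1/2$. The chain rule for relative entropy therefore gives
$$\mathrm{KL}(\mathbb P_0,\mathbb P_1)\le11h^2\,\mathbb E_0N,\qquad \mathbb E_0N\le(p+g)T+2\rho_0.\tag{7}$$

### Lower bound in Theorem 1

Take $h=\frac18\min\{(pT)^{-1/2},T^{-1/(2+\alpha)}\}$. If $\rho_0\le Thg$, then (7) gives $\mathrm{KL}\le11h^2T(p+h^\alpha)\le1$. The Bretagnolle–Huber inequality [7] states that $\mathbb P_0(E^c)+\mathbb P_1(E)\ge\frac12e^{-\mathrm{KL}}$ for every event $E$. Hence $1-a_0+a_1\ge1/(2e)$.

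By (6), whether or not $\rho_0\le Thg$,
$$\max(\rho_0,\rho_1)\gtrsim Th^{1+\alpha}.\tag{8}$$
This proves the first two cases of the theorem. The minimax pseudo-regret is nondecreasing in $T$, so the fourth case follows from the first at horizon $\lfloor T_p\rfloor$.

For $\alpha=1$ and $y:=p^3T>1$, let $I=[\frac12,\frac12+\frac p2]$. Let $\mu$ have mass $p$ at 0, density 1 on $I$, and its remaining mass at 1. Every $v\in I$ gives an instance of $\mathcal P(1,C,p)$. Let $\rho$ be the strategy's largest pseudo-regret on these instances.

If $b_t'$ is the projection of $b_t$ onto $I$, round $t$ costs at least $\frac12\mathbb E_v(b_t'-v)^2$. Wins at price 1 cost at least $1/4$. So the expected number of wins before round $t$ is at most $\frac32p(t-1)+4\rho$. Each win carries Fisher information $1/(v(1-v))\le16/3$.

Give $v$ the squared-cosine prior on $I$, whose Fisher information is $16\pi^2/p^2$. The van Trees inequality [8] bounds the Bayes squared error below by the reciprocal of the sum of the prior information and the average information in the data. It applies because, given the prices and the strategy's random seed, the data are finite-valued with likelihood polynomial in $v$. We obtain
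$$\rho\ge\frac12\sum_{t=0}^{T-1}\frac1{8pt+22\rho+16\pi^2/p^2}\gtrsim\frac1p\log\Big(1+\frac{pT}{\rho+p^{-2}}\Big).$$
Either $\rho\ge p^{-2}\sqrt y$, or the last expression is at least $p^{-1}\log(1+\sqrt y/2)$. In both cases $\rho\gtrsim p^{-1}\log(ey)$. ∎

**Remark.** Take $p=0$ in (8). The strategy UCBid of [1] has $\rho_1=O(\log T)$, by [1, Theorem 1]. For large $T$ it therefore has $\rho_0\gtrsim T^{1/(2+\alpha)}$, with $v=1/2$ and margin constant $4^\alpha$. This contradicts [1, Theorem 2], whose constants are stated to depend only on $\alpha$, $v$ and the margin constant.

### Proof of Theorem 2(c)

We use a constrained-risk argument in the style of Brown and Low [9]. Take the same pair of instances with $h^2=\varepsilon\log T/(44T)$. For large $T$, we have $h\le1/8$ and $Thg\ge T^{(1-\alpha)/2}$. The hypothesis and (6) then give $a_1\le T^{-\varepsilon}$.

By (7) with $N\le T$, data processing and convexity,
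$$\frac\varepsilon4\log T\ge\mathrm{kl}(a_0,a_1)\ge a_0\,\varepsilon\log T-\log2 .$$
So $a_0\le1/2$ for large $T$. Now (6) gives $\rho_0\ge Th^{1+\alpha}/4$, as claimed. ∎

## 5. Proof of Theorem 3

Like ExpTree [1], the strategy maintains a positive, piecewise constant probability density $w_t$ on $[0,1]$, starting from $w_1=1$. Like implicit exploration [6], it uses an optimistic update. We choose the update so that the true regret appears in a supermartingale, which we then integrate over all bids.

Let $\gamma=1-e^{-\eta}$. Bid 1 with probability $\gamma$, and otherwise draw the bid from $w_t$. For round $t$ write
$$r=v_t-m_t,\qquad\theta=1-e^{-\eta r},\qquad Q=\int_{m_t}^1w_t,\qquad P=\gamma+(1-\gamma)Q .$$
Thus $P$ is the probability of winning.

* After a loss, keep $w_{t+1}=w_t$.
* After a win, multiply $w_t$ on $[m_t,1]$ by $P/(P-\theta)$. Then divide by the total mass $H=1+Q\theta/(P-\theta)$.

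We have $\theta\le\gamma\le P$. Equality in both would require $r=1$ and $m_t=1$, which is impossible. So the update is well defined.

**Claim.** For each $b$, the process $G_t(b)=\exp(\eta R_t(b)-2\eta^2L_t)/w_{t+1}(b)$ is a supermartingale.

*Proof.* Condition on the past and on $(m_t,v_t)$. Consider the expected factor by which $e^{\eta R(b)}/w(b)$ changes in round $t$. For $b\ge m_t$ it is
$$F_+=\frac{1-P}{1-\theta}+(P-\theta)H=1+(1-Q)\frac{\theta(\theta-\gamma)}{1-\theta}.$$
For $b<m_t$ it is
$$F_-=1-P+P(1-\theta)H=1+(1-Q)\Big(\theta^2\,\frac{P-\gamma}{P-\theta}-\gamma\theta\Big).$$
Since $\theta\le\gamma$ and $P\le1$, we have $\frac{P-\gamma}{P-\theta}\le\frac{1-\gamma}{1-\theta}$. Substituting shows $F_-\le F_+$.

If $r\ge0$, then $0\le\theta\le\gamma$, so $F_+\le1$.

If $r<0$, put $a=-\theta=e^{\eta|r|}-1$. Then $a/(1+a)\le\gamma$, so
$$F_+\le1+\frac{a(a+\gamma)}{1+a}\le1+2\gamma a\le(1+\gamma a)^2 .$$
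The function $\phi(x)=\log(1-\gamma+\gamma e^x)$ is convex, with $\phi(0)=0$ and $\phi(\eta)=\log(2\cosh\eta-1)\le\eta^2$. Hence $\log(1+\gamma a)=\phi(\eta|r|)\le\eta^2|r|$.

In both cases $F_\pm\le\exp(2\eta^2(m_t-v_t)_+)$, which proves the claim. ∎

By Tonelli's theorem, $G=\int_0^1G_T(b)\,db$ has $\mathbb EG\le1$. Let $S$ be the set of optimal bids. The Cauchy–Schwarz inequality gives
$$(\Delta^\circ)^2\le\int_Sw_{T+1}\int_S\frac1{w_{T+1}}\le\int_S\frac1{w_{T+1}}.$$
So on every sample path,
$$\eta R_T\le2\eta^2L_T+2\log(1/\Delta^\circ)+\log G .$$
Markov's inequality gives $\log G\le\log(1/\delta)$ with probability at least $1-\delta$. Jensen's inequality gives $\mathbb E\log G\le0$. The two tuned bounds follow with $\eta^2=\log(1/\Delta)/L$ and $\eta^2=\log(1/(\Delta\delta))/L$. ∎

## 6. Proof of Theorem 4

We modify the bisection construction of [1] so that the bidder must pay for each bisection. Let
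$$n=\lfloor T/5\rfloor,\qquad\varepsilon=\min\{1/40,\ d/(768B)\}.$$

**The first $n$ rounds.** The adversary maintains a half-open interval, initially $[1/4,3/4)$, and plays in phases. At the start of a phase it draws a hidden fair bit $\xi$ and sets $\pi=1/2$. The price $m$ throughout the phase is the midpoint of the interval. Put $u=m-\varepsilon$.

In each round the value is Bernoulli with mean $u+8\varepsilon(\xi-\pi)$. If the bidder wins, the adversary updates
$$\pi\leftarrow\pi+8\varepsilon\,\pi(1-\pi)\frac{v_t-u}{u(1-u)}.\tag{9}$$
The phase ends when $|\pi-1/2|\ge1/4$. The adversary then keeps the upper half of its interval if $\xi=1$, and the lower half if $\xi=0$. A phase unfinished at time $n$ halves the interval by the same rule. If $d$ phases end before time $n$, the adversary plays $m_t=v_t=1/4$ until time $n$.

All the Bernoulli means lie in $(0,1)$, and $u(1-u)\ge1/6$.

Formula (9) is Bayes' rule. So $\pi$ is the conditional probability that $\xi=1$, given the bidder's information. Given that information, the next value has mean exactly $m-\varepsilon$. If $N$ counts the wins during phases, the bidder's expected gain in the first $n$ rounds is therefore $-\varepsilon\,\mathbb EN$.

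We complete the game in two ways. The first $n$ rounds have the same law in both.

**First ending.** Play $m_t=1/4$ and $v_t=0$ for the remaining $T-n\ge4n$ rounds. Bids below $1/4$ gain zero in total, and all other bids gain at most zero. Hence $\Delta^\circ\ge1/4$, and the hypothesis gives $\varepsilon\,\mathbb EN\le B$.

On a win, the increment in (9) has conditional mean zero and conditional variance
$$\frac{64\varepsilon^2\pi^2(1-\pi)^2}{u(1-u)}\le24\varepsilon^2.$$
So the sum over phases of the final values of $(\pi-1/2)^2$ has expectation at most $24\varepsilon^2\mathbb EN\le24\varepsilon B$. Each completed phase contributes at least $1/16$. The expected number of completed phases is thus at most $384\varepsilon B\le d/2$. With probability at least $1/2$, all of the first $n$ rounds belong to phases.

**Second ending.** Play $m_t=v_t=1/4$ for the remaining rounds. All prices are multiples of $2^{-d-1}$ in $[1/4,3/4)$, so $\Delta^\circ\ge2^{-d-1}$.

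A bid in the adversary's final interval wins exactly the phases with $\xi=1$. In a round belonging to a phase, its conditional expected gain is
$$\pi\big(8\varepsilon(1-\pi)-\varepsilon\big)\ge\tfrac34\varepsilon,$$
because $1/4<\pi<3/4$. The bidder's expected total gain is at most zero. Hence
$$\mathbb ER_T\ge\tfrac38n\varepsilon\ge c\min\{T,Td/B\}.\qquad∎$$

## 7. Remaining questions

We do not know whether the factor $\log(e/p)$ in Theorem 2(a) is necessary. Our constants also do not capture the variance dependence obtained in [2]. Theorem 4 relies on an adaptive adversary. Zhang's result on switching regret [10] suggests that against oblivious adversaries tuning may be avoidable, up to logarithmic factors.
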